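# Spectrum and separated eigenfunctions of the BC-type open $SL(2,\mathbb C)$ spin chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the spectral problem for the open $SL(2,\mathbb C)$ spin chain of any length, with one boundary or with two boundaries in general position. The joint spectrum of the integrals of motion is simple. A polynomial belongs to it if and only if the Baxter equations have an even solution with prescribed poles and polynomial growth. This solution is unique up to a factor and is the eigenvalue of a bounded $Q$-operator. The wave function in separated variables is a product of its copies. This proves the factorization assumed by Kotikov and Antonenko for one boundary and extends it to two boundaries. We also prove completeness and compute the spectral measure.

## 1 Introduction

The open $SL(2,\mathbb C)$ magnet of BC type has the Hilbert space $H=L^2(\mathbb C^n)$, with a principal series representation of spin $s$ at each site. It is built from the matrices

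$$L(u)=\begin{pmatrix}u+s+z\partial&-\partial\\ z^2\partial+2sz&u-s-z\partial\end{pmatrix},\qquad K_-(u)=\begin{pmatrix}\gamma(g-\frac12)&u-\frac12\\ \gamma^2(u-\frac12)&\gamma(g-\frac12)\end{pmatrix},$$

and from $K_+(u)$, which is $K_-(-u)$ with parameters $\tilde\gamma,\tilde g$. Sklyanin's construction [3] gives the monodromy matrix

$$T_n(u)=L_n(u)\cdots L_1(u)K_-(u)L_1(u)\cdots L_n(u)=\begin{pmatrix}A&B\\C&D\end{pmatrix}.$$

The one-boundary and two-boundary transfer matrices are $t_n=\operatorname{tr}T_n$ and $\hat t_n=\operatorname{tr}K_+T_n$.

Antonenko, Derkachov and Valinevich [2] diagonalized the entry $B$. Kotikov and Antonenko [1] constructed $Q$-operators for both transfer matrices and derived the separated equations for $t_n$. Assuming that the separated wave function factorizes, they reduced these to the Baxter equation. They left open the separation of variables for $\hat t_n$ and the analytic properties of the $Q$-eigenvalues. The difference equations alone determine neither the wave functions nor the spectrum, since a solution can be multiplied by any periodic function.

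Factorized wave functions were obtained for the periodic chain in [4], with quantization conditions in [5], and for the open $SL(2,\mathbb R)$ chain in [6]. For $n=1$ the operator $\hat t_n$ is a Heun operator, and its Lamé case was solved by Etingof, Frenkel and Kazhdan [7].

Here we prove a spectral theorem for $t_n$ and $\hat t_n$ for all $n$, with no assumption on the wave functions. For $\hat t_n$ the spectrum is discrete. For $t_n$ it is discrete once the charge $\lambda$ is fixed, so the continuous labels $x_1,\dots,x_{n-1}$ proposed in [1] must be replaced by discrete ones.

We use the completeness theorem of [2], stated in Section 5.1. Our $Q$-operators are modifications of the operators $Q_+,\hat Q_+$ of [1]. We derive their properties afresh because we need them as statements about bounded operators. The algebra involved follows [1, 2, 4] and the triangularity method of [11]. The idea that a product of $Q$-operators separates variables is due to Kuznetsov and Sklyanin, see [8]. Deriving orthogonality from the Baxter equation is the functional method of [9]. Similar moment determinants for norms appear in [10] for a twisted periodic chain.

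Section 2 fixes notation and Section 3 states the theorem. Section 4 treats the $Q$-operator, and Section 5 proves the theorem. Three auxiliary arguments are in the Appendices.

## 2 Principal series representations and notation

Every parameter $u$ is a pair $(u,\bar u)$, and $*$ denotes complex conjugation. In exponents and arguments of $\boldsymbol\Gamma$, numerical shifts apply to both members. We write

$$u^\pm=(u\pm1,\bar u),\qquad u^\dagger=(\bar u^*,u^*),\qquad \operatorname{re}u=\tfrac12\operatorname{Re}(u+\bar u),\qquad \xi=u-\tfrac12 .$$

Fix $\sigma\in\{0,\frac12\}$. Spectral parameters satisfy $u-\bar u\in\mathbb Z+\sigma$. They form a union of complex lines, and holomorphy refers to these lines. The subset $\operatorname{re}u=0$ is

$$Y=\{(\tfrac m2+i\nu,-\tfrac m2+i\nu)\},\qquad \int\mathcal Dy=\sum_{m\in\mathbb Z+\sigma}\int_{\mathbb R}d\nu .$$

On $Y$ we have $u^\dagger=-u$. As in [1], the spin and the boundary parameters are

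$$s=\tfrac12+a,\qquad g=\tfrac12+b,\qquad\tilde g=\tfrac12+c,\qquad a,b,c\in Y .$$

Put $[z]^\alpha=z^\alpha\bar z^{\bar\alpha}$ and $\boldsymbol\Gamma(\alpha)=\Gamma(\alpha)/\Gamma(1-\bar\alpha)$, so that $\boldsymbol\Gamma(\alpha)\boldsymbol\Gamma(1-\alpha)=[-1]^\alpha$. The operator

$$P^\alpha f(z)=\frac1{\pi\boldsymbol\Gamma(-\alpha)}\int[z-w]^{-\alpha-1}f(w)\,d^2w$$

is the Fourier multiplier $[\hat p]^\alpha$ up to a power of $i$. It is unitary when $\operatorname{re}\alpha=0$. The chain rule and the star-triangle relation [4] read

$$P^\alpha[z]^{\beta-1}=\frac{\boldsymbol\Gamma(\beta)}{\boldsymbol\Gamma(\beta-\alpha)}[z]^{\beta-\alpha-1},\tag{2.1}$$

$$\int\prod_{i=1}^3[t-z_i]^{\alpha_i-1}d^2t=\frac{\pi\boldsymbol\Gamma(\alpha_1)\boldsymbol\Gamma(\alpha_2)\boldsymbol\Gamma(\alpha_3)}{[z_1-z_2]^{\alpha_3}[z_3-z_1]^{\alpha_2}[z_2-z_3]^{\alpha_1}},\qquad\sum\alpha_i=1 .\tag{2.2}$$

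With $X^\alpha=[\pm(z-z_0)]^\alpha$, the operator form of (2.2) is

$$P^\alpha X^{\alpha+\beta}P^\beta=X^\beta P^{\alpha+\beta}X^\alpha .\tag{2.3}$$

Suppose $\operatorname{re}\alpha$, $\operatorname{re}\beta$ and $\operatorname{re}(\alpha+\beta)$ lie in $(-1,0)$. Then the two kernels in (2.3) converge absolutely and stay proportional when all factors are replaced by their moduli. So (2.3) may be applied inside an absolutely convergent integral, and it preserves absolute convergence.

## 3 The spin chain of BC type

### 3.1 Transfer matrices

Let $\gamma\ne0$. In **case I** (one boundary) we put $t=t_n$ and $N=2n+1$.

In **case II** (two boundaries) we assume $\tilde\gamma\ne0,\pm\gamma$ and put $N=2n+2$. The Möbius map $v\mapsto(\tilde\gamma v-\gamma^2)/(\tilde\gamma-v)$ fixes $\pm\gamma$. It sends $\tilde\gamma$ to $\infty$ and $-\tilde\gamma$ to

$$\zeta=-(\gamma^2+\tilde\gamma^2)/2\tilde\gamma\ne\pm\gamma .$$

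By the $SL(2,\mathbb C)$ invariance of $L$, the corresponding unitary operator transforms $\hat t_n/\tilde\gamma$ into

$$t(u)=(u+\tilde g)(A+\zeta B)+(\tilde g-1-u)(D-\zeta B).$$

We work in this frame.

We recall from [1, 3] the algebraic identities

$$(2u-1)T_n(-u)=2u\,t_n(u)-(2u+1)T_n(u),\tag{3.1}$$

$$t(u)^\dagger=(-1)^N\bar t(u^*)\quad\text{on }C_c^\infty(\mathbb C^n).\tag{3.2}$$

Define

$$\alpha(u)=\gamma(u-s)^{2n}(u+g-1)\ \ \text{(I)},\qquad\alpha(u)=\gamma(u-s)^{2n}(u+g-1)(\tilde g-u)\ \ \text{(II)}.$$

Let $d_1,\dots,d_N$ be the corresponding list of pairs: $s$ taken $2n$ times, $1-g$ and, in case II, $\tilde g$. By [1], $t(u)$ has the following form, with operators in place of $h_0,\dots,h_{n-1}$:

$$\tau(u)=2\alpha(\tfrac12)+(u^2-\tfrac14)\sum_{j=0}^nh_ju^{2j},\qquad h_n=0\ \text{(I)},\quad h_n=2\zeta\ \text{(II)}.\tag{3.3}$$

In case I we write $h_{n-1}=2\gamma\lambda$.

### 3.2 The spectral theorem

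For a numerical polynomial (3.3) put $\bar\tau(u)=(-1)^N\tau(u^*)^*$. The Baxter equations are

$$u\,\tau(u)q(u)=(u-\tfrac12)\alpha(u+1)q(u^+)+(u+\tfrac12)\alpha(1-u)q(u^-)\tag{3.4}$$

and its copy with barred quantities and shifts of $\bar u$. We call a solution *admissible* if it has three properties:

- it is even and meromorphic in $|\operatorname{re}u|\le\frac23$;
- its only poles there are at the points $\pm d_j$, of order at most the multiplicity of $d_j$ in the list;
- it is polynomially bounded at infinity in this strip.

Let $\Sigma$ be the set of polynomials (3.3) having a nonzero admissible solution. Put

$$\mu(\boldsymbol y)=\frac1{n!}\prod_k|y_k|^2\prod_{i<j}|y_i^2-y_j^2|^2,\qquad(f,f')=\int_Y\overline f\,f'\,|y|^2\,\mathcal Dy .$$

Let $\mathcal F$ be the unitary transition to separated variables, described in Section 5.1. It maps $H$ onto the even symmetric functions in $L^2(Y^n,\mu)$.

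**Theorem.** *In both cases and for every $n\ge1$ the following holds.*

1. *The set $\Sigma$ is closed. For $\tau\in\Sigma$ the admissible solution is unique up to a factor. We denote by $q_\tau$ the solution with $C_1=1$ in (5.2), and put $G_k(\tau)=\det\big((y^{2i}q_\tau,y^{2j}q_\tau)\big)_{0\le i,j<k}$.*

2. *There is a measure $\rho$ with support $\Sigma$ such that*
$$\mathcal Uf(\tau)=\int_{Y^n}\mathcal Ff(\boldsymbol y)\,\overline{q_\tau(y_1)\cdots q_\tau(y_n)}\,\mu(\boldsymbol y)\,\mathcal D\boldsymbol y\tag{3.5}$$
*extends to a unitary map $H\to L^2(\Sigma,\rho)$. For $f\in C_c^\infty$ we have $\mathcal Ut(u)f=\tau(u)\mathcal Uf$ and $\mathcal U\bar t(\bar u)f=\bar\tau(\bar u)\mathcal Uf$.*

3. *The Baxter operator $\mathbf Q(u)$ of Section 4.4 becomes multiplication by $q_\tau(u)$, times a nonzero factor independent of $u$. The multiplication operators of part 2 are the only normal extensions of the integrals of motion that commute with all $\mathbf Q(u)$.*

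4. *In case II the set $\Sigma$ is discrete and $\rho(\{\tau\})=1/G_n(\tau)$. Thus the products $\prod_kq_\tau(y_k)$ form an orthogonal basis.*

5. *In case I the points of $\Sigma$ with a given $\lambda$ form a discrete set. Locally $\Sigma$ is a curve parametrized by $\operatorname{Im}\lambda$, with $\operatorname{Re}\lambda$ constant, and*
$$d\rho=\frac{d\operatorname{Im}\lambda}{4\pi^2G_{n-1}(\tau)} .$$

## 4 Baxter $Q$-operator

### 4.1 Kernels and bounds

Let

$$F^e_u(v|z,w)=[v-z]^{u-\frac12+e}[v-w]^{u-\frac12-e},$$

$$J^{e,e'}_u(z,w|z',w')=\int F_u^e(v|z,w)F_{-u}^{-e'}(v|z',w')\,d^2v .$$

For distinct points and $e,e'\in Y$, the integral converges when $|\operatorname{re}u|<\frac12$ and is Möbius covariant. If a point is $\infty$, the factors containing it are omitted.

Integrate $[t-v]^{-2u-1}F^e_u(t|z,w)F_u^{-e'}(v|z',w')$ over $t$ and $v$ in both orders, using (2.2). For $-\frac12<\operatorname{re}u<0$, and then by continuation in $u,e,e'$, we obtain

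$$[z-w]^{2u}j_{-u}=[z'-w']^{2u}j_u,\qquad j_u=\frac{\boldsymbol\Gamma(u+\frac12+e')}{\boldsymbol\Gamma(u+\frac12+e)}J_u^{e,e'} .\tag{4.1}$$

Define the kernels

$$W_u(\boldsymbol z|\boldsymbol w)=J_u^{b,a}(-\gamma,\gamma|z_1,w_1)\prod_{k=2}^nJ_u^{-a,a}(z_{k-1},w_{k-1}|z_k,w_k),$$

$$Q^0_u=W_u\,k_u(z_n,w_n),\qquad\Lambda^0_u=W_u|_{w_n=\infty},\qquad M^n_u(v)=W_u\,F_u^{-a}(v|z_n,w_n).$$

Here $k_u(z,w)=[w-z]^{u-s}$ in case I and $k_u(z,w)=J_u^{-a,c}(z,w|\zeta,\infty)$ in case II. We also put $M^0_u(v)=F^b_u(v|-\gamma,\gamma)$. The normalized operators are

$$Q(u)=\nu(u)Q^0_u,\qquad\Lambda(u)=\Lambda_u^0/\nu_0(-u),$$

$$\nu_0(u)=\frac{[-2\gamma]^{a-u}\,\boldsymbol\Gamma(u+s)^n}{\boldsymbol\Gamma(u+g)\boldsymbol\Gamma(u+1-s)^{n-1}},\qquad\nu(u)=\nu_0(u)\frac{\boldsymbol\Gamma(u+\tilde g)}{\boldsymbol\Gamma(u+1-s)} .$$

In case I, $\tilde g$ stands for $s$ in such scalar factors. By (4.1), $Q$ and $\Lambda$ are even. On $Y$ we have $|\nu|=|\nu_0|=1$.

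Sans serif letters with a subscript $r$ will denote the kernels whose integrands are replaced by their moduli at $\operatorname{re}u=r$.

**Lemma 1.** *For $|\operatorname{re}u|<\frac12$ the operator $Q(u)$ is bounded and holomorphic in $u$, with $\|Q(u)\|\le C(\frac12-|\operatorname{re}u|)^{-K}$ for some $K$. The majorants $\mathsf Q_r$ are also bounded.*

*Proof.* Put $X_k^\alpha=[z_k-z_{k-1}]^\alpha$. Then $W_u=\pm\pi^{2n}\boldsymbol\Gamma(s-u)^n\boldsymbol\Gamma(1-s-u)^n\widehat W_u$, where

$$\widehat W_u=P_n^{\xi+a}X_n^{\xi-a}\cdots X_2^{\xi-a}P_1^{\xi+a}\,[z_1+\gamma]^{\xi+b}[z_1-\gamma]^{\xi-b}\,P_1^{\xi-a}X_2^{\xi+a}\cdots X_n^{\xi+a}P_n^{\xi-a}.\tag{4.2}$$

Define $\widehat M$ by replacing $W$ with $\widehat W$.

For $0<r<\frac12$, the kernel $|z|^{2r-1}|z-w|^{-2r-1}$ is bounded by Schur's test with the function $|w|^{-1}$. Its norm is $O((\frac12-r)^{-1})$ as $r\to\frac12$. Up to unitary factors, (4.2) is a product of $2n$ normalized operators of this type or their adjoints. Hence $\mathsf W_r$ is bounded. Also, $\widehat W_u$ is uniformly bounded and strongly continuous for $\frac14\le r\le\frac12$, and it is unitary for $r=\frac12$. The substitution $z\mapsto1/(z-v)$ turns $\widehat M$ into $\widehat W$ with moved boundary points, and gives

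$$\|\widehat M^n_u(v)\|\le C|v^2-\gamma^2|^{2r-1}.\tag{4.3}$$

The same bound holds for $\mathsf M^n_r(v)$ with an extra factor $(\frac12-r)^{-2n}$.

Let $\frac14\le r<\frac12$. In case II, $\mathsf Q_r=\int|v-\zeta|^{-2r-1}\mathsf M^n_r(v)\,d^2v$, and (4.3) gives the bound.

In case I, (4.3) for $n-1$ sites reduces the bound to $n=1$. Apply Schur's test with $|w^2-\gamma^2|^{-1}$ and move $\pm\gamma$ to $0,\infty$. The Schur constant is proportional to

$$\iint|1-w|^{2r-1}|t-w|^{-2r-1}|w|^{-1}\,|1-t|^{-2r-1}|t|^{2r-1}\,d^2w\,d^2t .$$

The $w$-integral is $O(|t|^{-2r})$ at $t=0$, logarithmic at $t=1$, and $O(|t|^{-1})$ at infinity. So the constant is finite and grows at most like a power of $(\frac12-r)^{-1}$.

Finally, (4.1) with $e=e'=0$ gives $\mathsf Q_{r'}\le\mathsf Q_r+\mathsf Q_{-r}\le C\mathsf Q_r$ for $|r'|\le r$. Holomorphy follows by dominated convergence. ∎

At fixed $z_n$, the kernel $\Lambda^0_u$ is a kernel of case II with $n-1$ sites and $\zeta=z_n$. For $|\operatorname{re}u|\le\frac14$ its majorant therefore has norm at most $C\ell(z_n)$, where

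$$\ell(z)=\int|v-z|^{-3/2}|v^2-\gamma^2|^{-1/2}d^2v .$$

The function $\ell$ is locally square integrable and is $O(|z|^{-1/2})$ at infinity. For $h\in C_c^\infty$ and $f=\mathsf Q_{1/4}|h|$, the reduction to $n=1$ gives $\|f(\cdot,z_n)\|=O(|z_n|^{-2}\log|z_n|)$ at infinity. Hence

$$\int\ell(z_n)\,\|f(\cdot,z_n)\|\,d^2z_n<\infty .\tag{4.4}$$

### 4.2 Exchange relations

Put $Q'_u=(Q^0_{u^\dagger})^\dagger$. Let $\theta(u)=\boldsymbol\Gamma(s+u)\boldsymbol\Gamma(s-u)$ in case I and $\theta=1$ in case II.

**Lemma 2.** *The operators $\theta(u)Q^0_uQ'_{u'}$ and $\theta(u')Q'_uQ^0_{u'}$ are symmetric in $u,u'$. So is $\Lambda(u')^\dagger Q(u)h$ for $u,u'\in Y$ and $h\in C_c^\infty$.*

*Proof.* Put $\varpi(u)=\boldsymbol\Gamma(u+s)/\boldsymbol\Gamma(u+1-\tilde g)$. It equals $\nu(-u)/\nu_0(-u)$ up to a constant sign. Since $Q$ is even, the last claim amounts to the symmetry of $\varpi(u')Q'_u\Lambda^0_{u'}$. By Lemma 1 and (4.4), all matrix elements converge absolutely and are analytic. So we may assume that $0<\operatorname{re}u<\operatorname{re}u'$ and that both are small.

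Each of the three kernels has the form $\int\Pi_{u,u'}(w)R_{u,u'}(w)\,d^2w$. Here $w$ is the last intermediate variable. The function $\Pi$ is the product of the two kernels $W$, integrated over the other intermediate variables, and $R$ collects the factors $k$. Let $x,x'$ be the last external variables on the two sides, with $x'=\infty$ for $\Lambda$. Appendix A proves the reflection relation

$$[v-x]^{u-u'}(P^{-u-u'}\Pi_{u,u'})(v)=[v-x']^{u-u'}(P^{-u-u'}\Pi_{u',u})(v).\tag{4.5}$$

It is therefore enough to write $R=P^{-u-u'}E$, where $E$ multiplied by the stated scalar satisfies

$$[v-x]^{u'-u}E_{u,u'}(v)=[v-x']^{u'-u}E_{u',u}(v).\tag{4.6}$$

We find $E$ from (2.1) and (2.2), which preserve absolute convergence. The sign $\doteq$ means equality up to a factor symmetric in $u,u'$.

*$Q^0Q'$ in case I.* Here $R=[w-x]^{u-s}[w-x']^{u'+s-1}$ and

$$\theta(u)E\doteq[v-x]^{-u'-s}[v-x']^{s-1-u},$$

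which satisfies (4.6). For $Q'Q^0$ replace $a$ by $-a$. This inverts $\theta$ up to a constant sign.

*$Q^0Q'$ in case II.* Up to a nonvanishing holomorphic scalar, $E$ equals

$$\iint[t-x]^{u-s}[t-\zeta]^{-u-\tilde g}[v-t]^{s-1-u'}\,[t-t']^{u+u'}\,[v-t']^{-u-s}[t'-\zeta]^{\tilde g-1-u'}[t'-x']^{u'+s-1}d^2t\,d^2t' .$$

This converges for all small $\operatorname{re}u,\operatorname{re}u'$. When both are negative, (2.2) gives $E=P^{u+u'}R$. But $R_{u,u'}$ is itself the function $\Pi_{-u,-u'}$ for one site, with boundary points $\zeta,\infty$ and with $-c$ in place of $b$. Thus (4.6) is an instance of (4.5), continued analytically. For $Q'Q^0$ replace $c$ by $-c$.

*$Q'\Lambda^0$ in case I.* Here $R=[x-w]^{u+s-1}$ and $\varpi(u')E\doteq[v-x]^{s-1-u'}$, which satisfies (4.6).

*$Q'\Lambda^0$ in case II.* Here $R=J_u^{-a,-c}(x,w|\zeta,\infty)$ and

$$E\doteq\frac{\boldsymbol\Gamma(u+s)}{\boldsymbol\Gamma(s-u')}J^{e,e'}_{(u-u')/2}(x,v|\zeta,\infty),\qquad e=\tfrac{u+u'}2-a,\quad e'=\tfrac{u+u'}2-c .$$

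Hence $\varpi(u')E\doteq[-1]^{u-a}j_{(u-u')/2}$, and (4.6) is (4.1). ∎

By the first two relations, an alternating product of four operators $\theta Q^0$ and $Q'$ is totally symmetric. Consequently **the operators $Q(u)Q(u')^\dagger$ commute with each other**. This family is closed under taking adjoints.

### 4.3 Baxter equations

**Lemma 3.** *The kernel of $Q(u)$ continues to a meromorphic family of distributions. It satisfies (3.4) with $t(u)$ acting on $\boldsymbol z$ in place of $\tau(u)$, and also the barred equation.*

*Proof.* We compute with integrands, modulo total holomorphic derivatives in the integration variables. Appendix B gives the continuation and justifies this calculus.

Let $e_v=(1,v)^t$, $e_\infty=(0,1)^t$ and $\nabla_u=e_v\partial_v-(2u-1)e_\infty$. We claim that

$$T_n(u)\nabla_uM^n_u=\kappa\,e_vM^n_{u^-},\qquad T_n(-u)\,e_vM^n_u=\kappa'\,\nabla_{u+1}M^n_{u^+},\tag{4.7}$$

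$$\kappa=2\gamma^2(\xi^2-b^2)(\xi^2-a^2)^n,\qquad\kappa'=-\tfrac12\big((\xi+1)^2-a^2\big)^n .$$

The second identity follows from the first, because $T_n(1-u)T_n(u)=\gamma^2(b^2-\xi^2)(\xi^2-a^2)^{2n}$. The first is checked by substitution for $n=0$.

For the induction step write $M^n_u(v')=\int\varphi_u\psi_uM_u^{n-1}(v)\,d^2v$. With $z=z_n$ and $w=w_n$, the factors are

$$\varphi_u=[v-z]^{-u-s}[v'-z]^{u-s},\qquad\psi_u=[v-w]^{s-1-u}[v'-w]^{u+s-1}.$$

We have $Le_zf=(u+s-1)e_zf$ and $Le_\infty f=(u-s)e_\infty f-e_z\partial_zf$. Hence

$$L(u)e_w\varphi_u=\Big\{(u-s)e_w+\Big((u+s)\frac{v-w}{v-z}-(u-s)\frac{v'-w}{v'-z}\Big)e_z\Big\}\varphi_u .$$

With $\nabla'_u$ acting on $v'$, this gives

$$L(u)\nabla'_u(\varphi_u\psi_u)=-(u+s-1)(e_v\partial_v+2ue_\infty)(\varphi_u\psi_{u^-}),$$

$$L(u)e_v\varphi_u=(u-s)e_{v'}\varphi_{u^-}.$$

The operator $-(e_v\partial_v+2ue_\infty)$ is the transpose of $\nabla_u$. Applying the three factors of $T_n=L_nT_{n-1}L_n$ in turn proves (4.7).

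Write $A^x=A+xB$ and take the first components of (4.7). In case I the leading coefficients at $v=w_n$ give

$$(u+s-1)A^{w_n}(u)Q^0_u=\kappa Q^0_{u^-},\qquad A^{w_n}(-u)Q^0_u=(u+s)\kappa'Q^0_{u^+}.$$

By (3.1), $2ut(u)=(2u+1)A^{w_n}(u)+(2u-1)A^{w_n}(-u)$. Therefore

$$2ut(u)Q^0_u=\frac{2u+1}{u+s-1}\,\kappa Q^0_{u^-}+(2u-1)(u+s)\kappa'Q^0_{u^+}.$$

In case II put $I=\int(v-\zeta)[v-\zeta]^{-u-\tilde g}M^n_u\,d^2v$. Integration by parts gives

$$(u+\tilde g-1)A^\zeta(u)Q^0_u-(u+1-\tilde g)B(u)I=\kappa Q^0_{u^-},$$

$$A^\zeta(-u)Q^0_u+B(-u)I=(u+\tilde g)\kappa'Q^0_{u^+}.$$

Eliminating $I$ with the help of (3.1), we get

$$2ut(u)Q^0_u=(2u+1)\kappa Q^0_{u^-}-(2u-1)(u+\tilde g)(u+1-\tilde g)\kappa'Q^0_{u^+}.$$

In both cases multiplication by $\nu(u)/2$ yields (3.4). The barred calculation is the same. ∎

### 4.4 Analytic properties

Let $\mathcal C$ be the span of the products $\prod f_k(z_k)$ with $f_k\in C_c^\infty(\mathbb C)$. In case II we require $f_n$ to vanish near $\zeta$.

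**Lemma 4.** *(a) For $f\in\mathcal C$, the functional $\langle f|Q(u)$ continues to $|\operatorname{re}u|\le\frac7{10}$ as a meromorphic function with values in the dual of $H$. It has the poles and growth allowed for admissible solutions. For any $f\in C_c^\infty$ the continuation exists outside a discrete set.*

*(b) There are a point $u_0$, an integer $k$ and a nonzero multiple $U$ of a unitary operator such that $\epsilon^k\langle f|Q(u_0-\epsilon)\to\langle f|U$ in norm as $\epsilon\downarrow0$, for all $f\in\mathcal C$.*

*Proof.* We first locate the poles of $\langle f|Q(u)h\rangle$ on the line $\operatorname{re}u=\frac12$, for $f,h\in\mathcal C$.

In case II, $\langle f|Q^0_uh\rangle$ is a constant times

$$\boldsymbol\Gamma(s-u)^n\boldsymbol\Gamma(1-s-u)^n\int[v-\zeta]^{-u-\tilde g}\langle f|\widehat M^n_u(v)h\rangle\,d^2v .\tag{4.8}$$

The matrix element obeys (4.3) and is smooth near $\zeta$. Near $\infty$ it is $[v]^{2u-1}$ times a smooth function of $1/v$. These statements are locally uniform up to $\operatorname{re}u=\frac12$. So the points $\zeta$ and $\infty$ contribute simple poles at $u=1-\tilde g$ and $u=\tilde g$, and the integral has no other pole on the line.

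In case I take $f=f'f_n$ and $h=h'h_n$. Then $\langle f|Q^0_uh\rangle=\int S_u(v)\langle f'|M^{n-1}_u(v)h'\rangle\,d^2v$, where

$$S_u(v)=\iint\overline{f_n(z)}h_n(w)[v-z]^{-u-s}[v-w]^{s-1-u}[w-z]^{u-s}d^2z\,d^2w .$$

This is $O(|v|^{-4\operatorname{re}u-2})$ at infinity. Blow up the point $z=w=v$. The exceptional divisor carries the exponent $-u-s$. Hence $(u+s-1)^2(u-s)S_u$ is regular on the line.

In both cases, multiplication by $\nu$ leaves at most the poles at the points $d_j$, with the allowed orders. The line $\operatorname{re}u=-\frac12$ follows by parity.

We now pass to norm estimates. By Lemmas 1 and 3, off the two lines and for $|\operatorname{re}u|\le\frac7{10}$,

$$|\langle f|Q(u)h\rangle|\le C_f\|h\|(1+|u|)^K\big|\tfrac12-|\operatorname{re}u|\big|^{-K}$$

with some integer $K$. Multiply by $\alpha(u)\alpha(-u)$ to remove the poles. On a disc of fixed small radius $\delta$, centred at a point $u_1$ of either line, multiply also by $((u-u_1)^2+\delta^2)^K$. The product is bounded on the circle, so the maximum principle removes the singular factor from the estimate. This proves (a) for $f\in\mathcal C$. For general $f$ use discs that avoid the discrete polar set of Lemma 3.

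For (b), it suffices by (a) to find the leading Laurent coefficient of the matrix elements.

- In case I take $u_0=1-s$. The blow-up shows that $\epsilon^2S_{u_0-\epsilon}$ tends to $\pm\pi^2\overline{f_n}h_n$, or to twice this if $a=0$. So $U$ is proportional to $\widehat M^{n-1}_{u_0}(z_n)$.
- In case II with $c\ne0$ take $u_0=1-\tilde g$. Then $U$ is proportional to $\widehat M^n_{u_0}(\zeta)$.
- If $a=c=0$ take $u_0=\frac12$. The points $\zeta$ and $\infty$ contribute equally, and $U$ is proportional to $\widehat W_{u_0}$.
- If $c=0\ne a$ take $u_0=s$. By (2.1), the integral in (4.8) becomes a matrix element of $\widehat W_s[z_n-\zeta]^a$ times $\pm\pi\boldsymbol\Gamma(-a)\boldsymbol\Gamma(1+2a)/\boldsymbol\Gamma(1+a)$. This factor is finite and nonzero.

Each of these four operators is unitary. ∎

We define the Baxter operator by $\mathbf Q(u)=Q(u)U^{-1}$.

## 5 Separation of variables

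### 5.1 Eigenfunctions of the operator $B$

The eigenfunctions constructed in [2] are $\Psi_{\boldsymbol y}=\Lambda_n(y_n)\cdots\Lambda_1(y_1)\cdot1$. The raising operators $\Lambda_k(y)$ are even in $y$, and $\Psi_{\boldsymbol y}$ is symmetric in $y_1,\dots,y_n$. We use their orthogonality and completeness in the following form.

**Theorem ([2]; see also [1, Section 6.1]).** *Up to a constant factor, $f\mapsto\langle\Psi_{\boldsymbol y}|f\rangle$ extends to a unitary map from $H$ onto the even symmetric functions in $L^2(Y^n,\mu)$.*

We apply it with the parameters $(1-s,1-g)$. Then $\Lambda_n(u)$ is a scalar of constant modulus on $Y$ times $\mathcal R_{n,n-1}\cdots\mathcal R_{21}\mathcal K_1\mathcal R_{12}\cdots\mathcal R_{n-1,n}$. With $z_{ij}=z_i-z_j$, the factors are

$$\mathcal R_{ij}=[z_{ij}]^{2a}P_i^{\xi+a}[z_{ij}]^{\xi-a}=P_i^{\xi-a}[z_{ij}]^{\xi+a}P_i^{2a},$$

$$\mathcal K_1=[z_1+\gamma]^{a-b}[z_1-\gamma]^{a+b}P_1^{\xi+a}[z_1+\gamma]^{\xi+b}[z_1-\gamma]^{\xi-b}.$$

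Use the first form of $\mathcal R$ to the left of $\mathcal K_1$ and the second form to its right. Comparison with (4.2) shows that $\Lambda_n(u)$ is a scalar multiple of

$$\phi\,\Lambda(u)\prod_{k<n}P_k^{2a},\qquad\phi=[z_1+\gamma]^{a-b}[z_1-\gamma]^{a+b}\prod_{k\ge2}X_k^{2a}.$$

The scalar is even in $u$ and has constant modulus on $Y$. Divide $\Psi_{\boldsymbol y}$ by the phase $\phi$, by this scalar at each $y_k$, and by a suitable constant. By the symmetry $(s,g)\to(1-s,1-g)$ of [2], the results are eigenfunctions of our operator $B$.

Let $\mathcal F$ be the corresponding unitary map. By construction,

$$\mathcal Ff(\boldsymbol y)=\big(\mathcal F'\Lambda(y_n)^\dagger f\big)(y_1,\dots,y_{n-1})$$

with a bounded operator $\mathcal F'$. By approximation this holds for every $f\in H$ satisfying (4.4). Lemma 2 and the symmetry of $\mathcal Ff$ now show that, for $h\in C_c^\infty$,

$$\big(\mathcal FQ(y_0)h\big)(y_1,\dots,y_n)\ \text{ is symmetric in }y_0,y_1,\dots,y_n.\tag{5.1}$$

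### 5.2 The kernel equation

Put $\beta=\sum d_j-N+\frac12$. In case I let $x_{1,2}=\pm1$ and $\beta_{1,2}=\beta\pm\lambda$, with $\bar\lambda=-\lambda^*$. In case II let $x_{1,2}=(\tilde\gamma/\gamma)^{\pm1}$ and $\beta_{1,2}=\beta$. Fix logarithms of $x_1,x_2$. Substitution shows that (3.4) has the formal solutions $x_j^uu^{\beta_j}(1+O(1/u))$. Note that $\operatorname{Re}(\beta_j+\bar\beta_j)=1-N$.

**Lemma 5.** *Every admissible solution satisfies*

$$q(y)=\sum_{j=1,2}C_j[x_j]^y\,y^{\beta_j}(y^*)^{\bar\beta_j}+O(|y|^{-N}),\qquad|\operatorname{re}y|\le\tfrac13,\tag{5.2}$$

*and $q=O(|y|^{1-N})$ for $|\operatorname{re}y|\le\frac23$. Here $C_j=0$ unless $\beta_j-\bar\beta_j\in\mathbb Z$. If $C_1=C_2=0$, then $q=0$. The estimates are uniform when $\tau$ and $\sup_{|\operatorname{re}y|\le1/3}|q|$ are bounded.*

The proof is in Appendix C.

Let $q,p$ be admissible for $\tau,\tau'$. Put $p^\dagger(y)=\overline{p(y^\dagger)}$, which equals $\overline p$ on $Y$. Conjugating the barred equation gives

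$$y\tau'(y)p^\dagger(y)=(y-\tfrac12)\alpha(-y)p^\dagger(y^+)+(y+\tfrac12)\alpha(y)p^\dagger(y^-).$$

So the Wronskian

$$\mathcal W(y)=\frac{\alpha(y+1)q(y^+)p^\dagger(y)-\alpha(-y)q(y)p^\dagger(y^+)}{y+\frac12}$$

obeys

$$\mathcal W(y)-\mathcal W(y^-)=y\,\delta(y)\,q\,p^\dagger,\qquad\delta(y)=\frac{\tau(y)-\tau'(y)}{y^2-\frac14}=\sum_{j<n}\delta_jy^{2j}.\tag{5.3}$$

The function $\mathcal W$ is holomorphic for $-\frac12\le\operatorname{re}y\le0$. Indeed, the factors $\alpha$ cancel the poles of the numerator. The denominator vanishes only at $y=-\frac12$ with $\bar y\in\{0,\pm\frac12\}$. At $\bar y=0$ the numerator vanishes by parity. At $\bar y=\pm\frac12$, equation (5.3) relates $\mathcal W$ to its value at a regular point on the opposite edge of the strip.

*Proof of part 1.* In case II parity exchanges the two terms of (5.2), so $C_1=0$ implies $C_2=0$.

In case I take $p=q$. By (5.3) the strips glue together, and $\mathcal W$ becomes an entire function of $\bar y$ of polynomial growth. On $\operatorname{re}y=-\frac14$, formula (5.2) gives

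$$\mathcal W=2\gamma\,y^{2n}|y|^{-4n}\big(|C_1|^2-|C_2|^2+o(1)\big).$$

This tends to zero. Hence $\mathcal W=0$ and $|C_1|=|C_2|$.

In both cases $q\mapsto C_1$ is therefore injective, which proves uniqueness.

Now let $\tau_k\to\tau$ with $\tau_k\in\Sigma$, and normalize the solutions by $\sup_{|\operatorname{re}y|\le1/3}|q|=1$. By Lemma 5 and Montel's theorem, a subsequence converges to an admissible solution. It is nonzero because the decay is uniform. So $\Sigma$ is closed. The uniform remainder in (5.2) also shows that $q_\tau$ and $C_2$ are continuous in $\tau\in\Sigma$. ∎

### 5.3 Factorization of the wave functions

We prove parts 2 and 3. The support of $\rho$ is found in Section 5.4.

By Section 4.2 we may identify $H$ with a space $L^2(\Omega,d\omega)$ on which all $Q(u)Q(u')^\dagger$ act by multiplication. By Lemma 4(b), the bounded operator $Q(u)U^\dagger$ is a limit of such multiplications on the dense set $\mathcal C$. Passing to an almost everywhere convergent subsequence shows that it is a multiplication too. Thus $\mathbf Q(u)$ is multiplication by a function $q_\omega(u)$.

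Apply Lemma 4(a) to a countable dense set of $f\in\mathcal C$. Taylor expansion, Fubini's theorem and the mean value inequality show that, for almost every $\omega$, the function $q_\omega$ is even and meromorphic with admissible poles and growth. It is nonzero, since $\epsilon^kq_\omega(u_0-\epsilon)\to1$.

For $f\in C_c^\infty$, Lemma 3 gives

$$u\,\overline{(t(u)^\dagger f)(\omega)}\;q_\omega(u)=\overline{f(\omega)}\,\big\{(u-\tfrac12)\alpha(u+1)q_\omega(u^+)+(u+\tfrac12)\alpha(1-u)q_\omega(u^-)\big\}.$$

Hence $t(u)^\dagger$ acts on $C_c^\infty$ as multiplication by $\tau_\omega(u)^*$. Here $\tau_\omega$ has the form (3.3), and $q_\omega$ solves (3.4). The same argument applies to $\bar t$. By (3.2) and the density of $C_c^\infty$, the second polynomial is $\bar\tau_\omega$, and $t,\bar t$ act by $\tau_\omega,\bar\tau_\omega$. Thus $\tau_\omega\in\Sigma$, and by part 1 the function $q_\omega$ is a nonzero multiple of $q_{\tau_\omega}$.

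Let $\varphi_1,\dots,\varphi_n$ be even continuous functions on $Y$ with disjoint compact supports not containing $0$. Define $\Xi(\varphi_1,\dots,\varphi_n)\in H$ by

$$\langle\Xi|f\rangle=\int\overline{\varphi_1(y_1)\cdots\varphi_n(y_n)}\;\mathcal Ff(\boldsymbol y)\,\mathcal D\boldsymbol y .$$

These vectors span a dense subspace. Put $\hat\varphi(\omega)=\int\varphi\,\overline{q_\omega}\,\mathcal Dy$. By (5.1), the function $\hat\varphi_0\,\Xi(\varphi_1,\dots,\varphi_n)$ is symmetric in all $n+1$ arguments. Exchanging one argument at a time, we find

$$\Xi(\varphi_1,\dots,\varphi_n)\prod_k\hat\psi_k=\Xi(\psi_1,\dots,\psi_n)\prod_k\hat\varphi_k$$

whenever all $2n$ supports are disjoint.

The function $q_\omega$ is analytic and nonzero. So, from a fixed countable family, we can choose the $\psi_k$ with $\hat\psi_k(\omega)\ne0$ and with supports outside any given compact set. It follows that

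$$\Xi(\varphi_1,\dots,\varphi_n)(\omega)=e(\omega)\prod_k\hat\varphi_k(\omega)$$

with a single function $e$.

Consequently $f(\omega)=e_1(\omega)\,\mathcal Uf(\tau_\omega)$ on a dense subspace, where $e_1$ also absorbs the ratio $q_\omega/q_{\tau_\omega}$. Let $\rho$ be the image of $|e_1|^2d\omega$ under $\omega\mapsto\tau_\omega$. The map $G\mapsto e_1(\omega)G(\tau_\omega)$ is an isometry from $L^2(\Sigma,\rho)$ to $H$ with dense range. So it is unitary, and its inverse is $\mathcal U$. By approximation, (3.5) holds whenever $\mathcal Ff$ is square integrable with every polynomial weight.

The function $q_\omega$ determines $\tau_\omega$, so the operators $\mathbf Q(u)$ generate all of $L^\infty(\Sigma,\rho)$. A normal operator commuting with them is therefore a multiplication, and it is determined by its restriction to $C_c^\infty$. This proves part 3.

### 5.4 The spectrum and the spectral measure

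Fix any $\tau\in\Sigma$ and put $q=q_\tau$. We use the entire cutoff

$$\chi(y)=\frac1L\int_L^{2L}\exp(-e^{-4t}y^2\bar y^2)\,dt,\qquad L\to\infty .$$

Define the even function $r$ by

$$y\,r(y)=\alpha(y+1)q(y^+)\frac{\chi(y^+)-\chi(y)}{y+\frac12}+\alpha(1-y)q(y^-)\frac{\chi(y^-)-\chi(y)}{y-\frac12}.$$

Both quotients are entire. The differences of $\chi$ are $O(1/(L|y|))$ for $e^L<|y|<e^{2L}$, and they decay outside this annulus. Lemma 5 then gives $(r,r)=O(1/L)$.

Let $p=q_{\tau'}$. The Wronskian of $\chi q$ and $p$ is holomorphic and rapidly decreasing in $-\frac12\le\operatorname{re}y\le0$. Its difference, computed as in (5.3), is $y(\delta\chi q+r)p^\dagger$. Multiply by $\bar y^{2k+1}$, integrate over $Y$ and shift the contour. We obtain

$$(y^{2k}p,\ \delta\chi q+r)=0,\qquad k\ge0 .\tag{5.4}$$

Multiplication by the Vandermonde determinant in $y_k^2$ identifies $\mathcal FH$ with the $n$-th exterior power of the even part of $L^2(Y,|y|^2)$. The vector $\Phi_L=\mathcal F^{-1}\prod_k(\chi q)(y_k)$ becomes $\bigwedge_{j<n}y^{2j}\chi q$.

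Let $\Phi_{L,j}$ be obtained by replacing the factor $y^{2j}\chi q$ by $r$. By (5.4) and Cramer's rule,

$$\delta_j(\tau')\,\mathcal U\Phi_L(\tau')=-\mathcal U\Phi_{L,j}(\tau').$$

By Lemma 5, every entry of the Gram matrix of the functions $y^{2j}\chi q$, $j<n$, converges as $L\to\infty$. The only exception is the last diagonal entry in case I, which tends to infinity. Hadamard's inequality therefore gives

$$\|\delta_j\,\mathcal U\Phi_L\|=\|\Phi_{L,j}\|\le CL^{-1/2}\|\Phi_L\|.\tag{5.5}$$

So the mass of $\mathcal U\Phi_L$ concentrates at $\tau$, and $\tau\in\operatorname{supp}\rho$. This completes part 2.

Letting $L\to\infty$ in (5.4) gives

$$\sum_{j<n}\delta_j\,(y^{2k}p,y^{2j}q)=0\tag{5.6}$$

for $k<n$ in case II and for $k<n-1$ in case I. The matrix of this system is continuous in $\tau,\tau'$. At $\tau'=\tau$ its leading square block is a nondegenerate Gram matrix.

*Proof of part 4.* For $\tau'$ near $\tau$, (5.6) forces $\delta=0$. So $\Sigma$ is discrete. The vectors $\Phi_L$ converge to a vector of squared norm $G_n(\tau)$. By (5.5) its transform is supported at $\tau$, where it equals $G_n(\tau)$. Hence $\rho(\{\tau\})=1/G_n(\tau)$. ∎

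*Proof of part 5.* Since $\beta_1-\bar\beta_1\in\mathbb Z$, the number $\operatorname{Re}\lambda$ is locally constant on $\Sigma$. By (5.6), $\Sigma$ is locally a Lipschitz graph over a closed set of values of $\operatorname{Im}\lambda$. In particular its fibres over $\lambda$ are discrete.

Let $\vartheta(t)$ equal $1$ on $[0,1]$, $2-t$ on $[1,2]$, and $0$ elsewhere. Put

$$\hat\vartheta(x)=\int\vartheta(t)e^{2ixt}dt,\qquad K(x)=|\hat\vartheta(x)+\hat\vartheta(-x)|^2,$$

so that $\int K=2\pi\|\vartheta\|^2$.

For $\tau'$ near $\tau$ write $\lambda-\lambda'=i\epsilon$. We have $\mathcal U\Phi_L(\tau')=\det\big((y^{2k}p,y^{2j}\chi q)\big)$, and only the last diagonal entry is unbounded. Insert (5.2) into that entry. The cross terms alternate in $m$ and contribute $O(1)$. In the other terms we may replace $\mathcal Dy$ by $2\,d^2y$ and $\chi$ by $\vartheta(L^{-1}\log|y|)$, again with error $O(1)$. Since $|C_2|=1$, this gives

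$$\mathcal U\Phi_L(\tau')=4\pi LG_{n-1}(\tau)\Big(\hat\vartheta(L\epsilon)+\hat\vartheta(-L\epsilon)+\frac{o(1)}{1+L|\epsilon|}\Big)+O(1),$$

$$\|\Phi_L\|^2\sim8\pi L\|\vartheta\|^2G_{n-1}(\tau).$$

Here $o(1)$ refers to $\tau'\to\tau$ and $L\to\infty$.

As $K(0)>0$, unitarity first gives $\rho\{|\epsilon|<\eta\}=O(\eta)$ near $\tau$. This bound controls the error terms. Together with (5.5), unitarity then gives

$$\lim_{L\to\infty}L\int K(L\epsilon)\,d\rho=\frac{\int K}{4\pi^2G_{n-1}(\tau)},\tag{5.7}$$

where the integral on the left is over a small neighbourhood of $\tau$.

The first bound holds at every point of $\Sigma$, so $\rho$ is absolutely continuous in $\operatorname{Im}\lambda$. At Lebesgue points, (5.7) gives the stated density. At an endpoint of a gap in the set of values of $\operatorname{Im}\lambda$, the left side of (5.7) would be at most half the right side, because $K$ is even. So there are no gaps, and $\Sigma$ is locally a curve. ∎

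## 6 Conclusion

For both chains the eigenfunctions are

$$\Phi_\tau=\mathcal F^{-1}\prod_{k=1}^nq_\tau(y_k),\qquad\tau\in\Sigma,$$

understood as generalized eigenfunctions in the one-boundary case. They are complete and nondegenerate. The existence of an admissible solution of (3.4) is an exact quantization condition. No genericity of $s,g,\tilde g$ is needed.

We have not treated the degenerate configuration $\tilde\gamma=\pm\gamma$. There the two boundary matrices commute and the points $x_1,x_2$ merge. The chain then has a conserved charge with purely continuous spectrum, so part 4 of the theorem cannot hold.

## A The reflection relation

The following argument is a form of the reflection equation of [2]. Let

$$Z_1=P_1,\quad Z_2=X_2,\quad Z_3=P_2,\quad\dots,\quad Z_{2n-1}=P_n,\quad Z_{2n}=[v-z_n].$$

Neighbours in this list satisfy (2.3), and all other pairs commute. Put $\mathcal A=[z_1+\gamma]$ and $\mathcal B=[z_1-\gamma]$, and define

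$$V_0(\xi)=\mathcal A^{\xi+b}\mathcal B^{\xi-b},\qquad V_m(\xi)=Z_m^{\xi+e}V_{m-1}(\xi)Z_m^{\xi-e},\qquad e=(-1)^{m-1}a .$$

Let $V'_m$ be obtained by $b\to-b$. Then $\widehat W_u=V_{2n-1}(\xi)$ and $(\widehat W_{u^\dagger})^\dagger=V'_{2n-1}(\xi)$. Relation (4.5) is the case $m=2n-1$ of

$$Z^{\xi-\xi'}V_m(\xi)Z^{\xi+\xi'}V'_m(\xi')=V_m(\xi')Z^{\xi+\xi'}V'_m(\xi)Z^{\xi-\xi'},\qquad Z=Z_{m+1},$$

for one or the other sign of $b$.

For $m=0$, successive applications of (2.3) turn the left side into

$$\begin{aligned}Z^{\xi-\xi'}\mathcal A^{\xi+b}Z^{\xi'+b}\mathcal B^{\xi+\xi'}Z^{\xi-b}\mathcal A^{\xi'-b}&=\mathcal A^{\xi'+b}Z^{\xi+b}\mathcal B^{\xi+\xi'}\mathcal A^{\xi-\xi'}Z^{\xi-b}\mathcal A^{\xi'-b}\\&=\mathcal A^{\xi'+b}Z^{\xi+b}\mathcal B^{\xi+\xi'}Z^{\xi'-b}\mathcal A^{\xi-b}Z^{\xi-\xi'}.\end{aligned}$$

One more application gives the right side.

For $m>0$, two applications turn the left side into

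$$Z_m^{\xi'+e}Z^{\xi+e}\,\big\{Z_m^{\xi-\xi'}V_{m-1}(\xi)Z_m^{\xi+\xi'}V'_{m-1}(\xi')\big\}\,Z^{\xi-e}Z_m^{\xi'-e}.$$

The induction hypothesis in the braces and two further applications give the right side.

For $0<\operatorname{re}u<\operatorname{re}u'<\frac12$, all exponents have $\operatorname{re}$ in $(-1,0)$. The initial kernel converges absolutely almost everywhere, because $\mathsf W_r$ is bounded and the middle factor is locally integrable in $v$, uniformly in $z_n$. So every step is legitimate.

The case $x'=\infty$ follows by Möbius covariance. A boundary point at infinity corresponds to $\mathcal B=1$, for which (2.3) is the chain rule. The convergence needed in that case was noted in Section 4.2.

## B Integration by parts

We use resolution of singularities as in [12]. Let $I$ be the integrand of $Q^0_u$. Compactify each integration variable to $\mathbb P^1$ and resolve the singular divisor. Locally, $I$ times the volume form becomes a smooth factor times $\prod t_j^{\omega_j}\bar t_j^{\bar\omega_j}$. Each $\omega_j$ is a real affine function of $(u,a,b,c)$, and $\bar\omega_j$ is the same function of the barred parameters.

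The distribution $t^\omega\bar t^{\bar\omega}$ is meromorphic, with poles only where both exponents are negative integers. By Lemma 1, the exponents independent of $u$ satisfy $\operatorname{re}\omega_j>-1$ for $a,b,c\in Y$. So $Q^0_u$ is jointly meromorphic in all parameters. For fixed $a,b,c\in Y$ it is regular outside a discrete set of $u$.

The calculation of Section 4.3 involves only products of $I$ with rational functions of the holomorphic variables, whose poles lie on the same divisor. Such factors shift $\omega_j$ and leave $\bar\omega_j$ unchanged. A constant $\bar\omega_j$ exceeds $-1$ by integrability. A nonconstant one is not an integer for generic parameters. In both situations $\partial_t(t^\omega\bar t^{\bar\omega})=\omega\,t^{\omega-1}\bar t^{\bar\omega}$, with no contact term.

Thus holomorphic derivatives commute with the regularized integral, and total holomorphic derivatives integrate to zero. This gives Lemma 3 for generic parameters, and by continuity for all $a,b,c\in Y$.

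## C Proof of Lemma 5

Equation (3.4) expresses $q$ on $\operatorname{re}y=\frac23$ through its values on $\operatorname{re}y=\frac16$ and $-\frac13$, with bounded coefficients. Apply the Phragmén–Lindelöf principle to $\alpha(y)\alpha(-y)q$. It shows that any power bound for $|\operatorname{re}y|\le\frac13$ extends to $|\operatorname{re}y|\le\frac23$, away from the poles.

Define the distribution $\phi(\eta)=\int_Yq(y)e^{-y\eta-\bar y\bar\eta}\,\mathcal Dy$. It is periodic up to sign under $\eta\to\eta+2\pi i$. The pole condition allows us to shift contours in (3.4), which gives

$$\big\{e^\eta(\mathsf y-\tfrac32)\alpha(\mathsf y)+e^{-\eta}(\mathsf y+\tfrac32)\alpha(-\mathsf y)-\mathsf y\,\tau(\mathsf y)\big\}\phi=0,\qquad\mathsf y=-\partial_\eta .\tag{C.1}$$

The barred equation holds as well. The leading coefficient has only simple zeros, at $e^\eta=x_1,x_2$. Elsewhere the equation is elliptic. After division by the leading coefficient, its coefficients are bounded at infinity together with their derivatives.

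The bounds on $\operatorname{re}y=\pm\frac25$ and interior elliptic estimates show that $\phi$ and all its derivatives are $O(e^{-\frac45|\operatorname{Re}\eta|})$ at infinity. So for $|\operatorname{re}y|\le\frac13$, only neighbourhoods of the two singular points contribute to $q$, up to a rapidly decreasing term.

*Local analysis.* Centre $\eta$ at the $j$-th singular point and let $\psi$ be $\phi$ times a cutoff. Multiply $\psi$ and the two equations by nonvanishing holomorphic and antiholomorphic functions, so that the two top terms of (C.1) become $\mathsf y^{N+1}\eta-\beta_j\mathsf y^N$, and likewise for the barred equation. The constant is $\beta_j$ because it is the exponent of the formal solution in Section 5.2.

Let $\hat\psi(k)=\int\psi\,e^{k\eta+\bar k\bar\eta}d^2\eta$, with $\bar k=-k^*$. Multiplication of $\psi$ by a smooth function preserves a bound $\hat\psi=O(|k|^d)$. Such a bound therefore implies

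$$(k\partial_k-\beta_j)\hat\psi=O(|k|^{d-1}),\qquad(\bar k\partial_{\bar k}-\bar\beta_j)\hat\psi=O(|k|^{d-1}).$$

The sum of these is a radial equation. Integrating it repeatedly lowers $d$ to $1-N$, and then gives

$$\hat\psi=c(\arg k)\,|k|^{\beta_j+\bar\beta_j}+O(|k|^{-N}).$$

The difference of the two equations shows that $c(\arg k)$ is a multiple of $e^{i(\beta_j-\bar\beta_j)\arg k}$. This proves (5.2) and the integrality condition. Every estimate used is uniform as claimed.

*The case $C_1=C_2=0$.* Integration from infinity now lowers $d$ indefinitely, so $\phi$ is smooth everywhere.

At a singular point, the Taylor series of $\phi$ is a finite sum of products of power series solutions of the two equations. These converge, since the singularity is regular. The remainder is flat. The vector $\boldsymbol v$ of its derivatives $\partial^i\bar\partial^j$, $i,j\le N$, obeys $|\eta|\,|\partial_{|\eta|}\boldsymbol v|\le C|\boldsymbol v|$. So the remainder vanishes.

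Thus near every point $\phi=\sum f_i(\eta)g_i(\bar\eta)$, with $f_i$ and $g_i$ holomorphic. When the number of terms is minimal, the span of the $f_i$ is determined by $\phi$. It therefore continues to a space of entire solutions that is invariant under $\eta\to\eta+2\pi i$. The points $e^\eta=0,\infty$ are regular singular, so the $f_i$ are exponential polynomials, and so are the $g_i$. An exponential polynomial that decays as $\operatorname{Re}\eta\to\pm\infty$ is zero. Hence $q=0$. ∎
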